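\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rC}{\mathrm{C}}
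\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\mri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vs}{\varsigma}
\newcommand{\oX}{\overline{X}}
\newcommand{\trid}{\triangle_\delta}
\newcommand{\rice}{\rho_{\mathrm{ice}}}
\newcommand{\fext}{f_{\mathrm{ext}}}
\newcommand{\cin}{\chi_{\mathrm{in}}}
\newcommand{\cout}{\chi_{\mathrm{out}}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lifespan and blow-up for Hibler's sea ice model]{Sharp lifespan and blow-up along slip lines for Hibler's parabolic-hyperbolic sea ice model}
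\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q86, 35B44, 35K59, 86A05}
\keywords{Hibler's sea ice model, lifespan, finite-time blow-up, linear kinematic features, plastic limit, Lagrangian coordinates, Nash--Moser iteration}

\begin{abstract}
Hibler's sea ice model is locally well-posed once its plastic stress is regularized by a parameter $\delta>0$. This paper shows that, near every element of an open and dense set of smooth periodic initial data, the uniform time of existence of the dynamic model is only $\delta^{1+o(1)}$. More precisely, there are perturbations of the data that tend to zero in any prescribed $\rC^m$-norm and whose solutions blow up within this time, under the same external forces. The strain rate diverges like $(T-t)^{-1/2}$ exactly on a family of arcs of slip lines, while velocity, thickness and concentration stay close to their initial values. The proof is a Nash--Moser iteration in Lagrangian coordinates, in which the linearized system is solved as a boundary value problem in time.
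\end{abstract}

\maketitle

\section{Introduction}

Most climate models describe the motion of sea ice by the viscous-plastic model of Hibler \cite{Hib}. Its viscosities are inversely proportional to a norm $\triangle$ of the strain rate. In practice, $\triangle$ is often replaced by $\sqrt{\delta+\triangle^2}$ with a very small $\delta>0$. At high resolution, the computed deformation concentrates on thin lines, the so-called linear kinematic features, see e.\,g.\ Ringeisen, Tremblay and Losch \cite{RTL}.

Strong solutions of regularized versions of the model were first obtained by Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH}, who include diffusion in the balance laws, and by Liu, Thomas and Titi \cite{LTT}, who modify the stress. Brandt \cite{Bra} then proved local well-posedness of the parabolic-hyperbolic system with the above regularization. These theorems do not say how the time of existence depends on $\delta$, nor how a solution may break down. Estimates uniform in the regularization were left open in \cite{LTT}.

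More is known for the momentum equation alone. Global weak solutions, with cut-offs or without regularization, are constructed by Dingel and Disser \cite{DD}, Denk, Gmeineder and Hieber \cite{DGH} and Schneider \cite{Sch}. Kukavica and Lin \cite{KL} prove local well-posedness on the torus for $\delta=0$ when the strain rate has no zeros. They also obtain an a priori estimate for the coupled system with diffusion.

Without diffusion there is an obstruction: diverging ice becomes weaker. Gray and Killworth \cite{GK} and Gray \cite{Gra} found that this makes the linearized plastic model ill-posed in uniaxial divergent flow. A formal computation in \cite[Section~6]{KL} shows the same in two dimensions, wherever the strain rate has positive trace and non-positive determinant. For $\delta>0$ the growth rates are bounded; see \cite{CKK} for a linear analysis of regularized models.

The aim of this paper is to show that {\em the regularization postpones breakdown only by a time $\delta^{1+o(1)}$}. Near generic smooth data, the instability can be continued through the nonlinear regime to a {\em singularity of the regularized model}. The singular set consists of curves, namely of lines along which the ice is not stretched, and the profile of the singularity is explicit. No symmetry is assumed, and only the initial data are perturbed. In particular, the uniform estimates available for the momentum equation have no counterpart for the coupled system.

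Let us describe the mechanism. Suppose that the strain rate is large, of size $\rho$, and varies mainly across the slip lines $\{y_1=\mathrm{const}\}$. To leading order, the displacement in the direction of slip then solves a Laplace equation $\Gamma_{tt}+\fc^2\Gamma_{y_1y_1}=0$ in space-time. The regularization adds a viscosity of size $\delta\rho^{-3}$. We use a harmonic function for which $\rho\approx(\ell/r)^{1/2}$ at distance $r\le\ell$ from its singularities. The relative size of the viscous term is then $\delta\rho^{-3}r^{-1}\approx(\delta/\ell)(r/\ell)^{1/2}$. This is small on all scales as soon as $\ell\gg\delta$.

The main work is to turn this ansatz into an exact solution. The Cauchy problem for the linearization is of no use, since its solutions grow faster than any power of $1/r$. We therefore prescribe the velocity at the initial time, and the ice strength near the singular set at the {\em final} time. Away from the singular set, where the flow may be convergent, we use a condition that is antiperiodic in time. This problem satisfies estimates that are strong enough for a Nash--Moser iteration \cite{Mos}.

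Several ideas come from other contexts. Ellipticity in space-time was used to construct singular vortex sheets by Duchon and Robert \cite{DR} and by Caflisch and Orellana \cite{CO}. One of our multipliers is modeled on the forward-backward estimate of Lasry and Lions \cite{LL}. We treat the fast phase as an independent variable as in Joly, M\'etivier and Rauch \cite{JMR}, and we use the good unknown of Alinhac \cite{Ali}. For localizing solutions of one-dimensional models with strain softening, we refer to Lee and Tzavaras \cite{LT}.

Section~\ref{sec:main} contains the model and the main results. In Section~\ref{sec:lag}, we pass to Lagrangian coordinates and introduce a class of approximate solutions. Section~\ref{sec:lin} treats the linearized problem. The iteration and the proofs of the main results are in Section~\ref{sec:proof}, and Section~\ref{sec:rem} lists some remaining questions.

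\section{Hibler's sea ice model and main results}\label{sec:main}

We work on $\bT^2$, where $\bT=\bR/2\pi\mathbb Z$. The unknown $u=(v,h,a)$ consists of the velocity, the mean thickness and the concentration of the ice, and $\eps=\eps(v)=\sym\nabla v$. Let $e>1$ be the ratio of the axes of the yield curve. For symmetric $2\times2$ matrices we set
\[
\bS A=(\tr A)\Id+\tfrac{2}{e^2}\bigl(A-\tfrac12(\tr A)\Id\bigr),\qquad \langle A,A'\rangle=\bS A:A',\qquad |A|=\triangle(A)=\langle A,A\rangle^{1/2}.
\]
The matrix $\iota=\frac12\Id$ satisfies $|\iota|=1$ and $\langle\iota,A\rangle=\tr A$. With constants $p^*,c_\bullet>0$, the regularized stress of \cite{Bra} is
\[
\sigma_\delta=\frac P2\,\bS(N-\iota),\qquad N=\frac{\eps}{\trid},\qquad \trid=\sqrt{\delta+|\eps|^2},\qquad P=p^*h\,\mre^{-c_\bullet(1-a)}.
\]
We consider the dynamic model, in which the thermodynamic growth rate is zero:
\begin{equation}\label{eq:model}
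\left\{\begin{aligned}
&\partial_tv+(v\cdot\nabla)v=\frac1{\rice h}\dv\sigma_\delta+\fext(t,x,v,h),\\
&\partial_th+\dv(hv)=0,\qquad \partial_ta+\dv(av)=0 .
\end{aligned}\right.
\end{equation}
The term $\fext$ collects the Coriolis force, the tilt of the sea surface and the drag of wind and ocean. It is assumed to be continuous, and locally Lipschitz in $(v,h)$. A {\em classical solution} is a $\rC^1$-solution with $h>0$ and continuous $\nabla^2v$. Since $\eps\mapsto N$ is strongly monotone on bounded sets, the $\rL^2$-estimate for differences and Korn's inequality show that classical solutions are unique. We write $t_+^\delta(u_0)$ for their maximal time of existence.

\begin{asu}\label{asu}
Let $u_0=(v_0,h_0,a_0)\in\rC^\infty(\bT^2)$ with $h_0>0$ and $0<a_0<1$.
\begin{enumerate}[(a)]
\item The strain rate $\eps(v_0)$ has no zeros, and $\dv v_0\not\equiv0$.
\item The function $\fext$ is smooth near $\{(0,x,v_0(x),h_0(x)):x\in\bT^2\}$.
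\end{enumerate}
\end{asu}

Condition (a) is open and dense by transversality, since $\eps$ has three components; compare \cite[Proposition~1.5]{KL}. Condition (b) holds for Hibler's forces if wind stress, current and surface height are smooth and $v_0$ nowhere equals the initial ocean velocity.

\begin{thm}\label{thm:life}
There is $m_0\in\bN$ with the following property. Suppose that Assumption~\ref{asu} holds, and let $m\ge m_0$ and $s\in(0,1)$. Then, for all sufficiently small $\delta>0$,
\[
\delta\ \le\ \inf\bigl\{t_+^\delta(\tilde u_0):\|\tilde u_0-u_0\|_{\rC^m}\le\delta^{1-s}\bigr\}\ \le\ \delta^{1-s}.
\]
\end{thm}

The upper bound comes with a description of the singularity. As noted in \cite{KL}, there is a point $x_0$ with
\begin{equation}\label{eq:x0}
\dv v_0(x_0)>0\quad\text{and}\quad\det\eps(v_0)(x_0)<0 .
\end{equation}
Indeed, the boundary of $\{\dv v_0>0\}$ is not empty, and $\eps(v_0)$ is trace-free and non-zero on it. Near any point satisfying \eqref{eq:x0}, the quadratic form $\eps(v_0)$ has two fields of null directions. Their integral curves are the {\em slip lines}. Fix one of the two families, and write $w\odot w'=\sym(w\otimes w')$.

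Choose an orientation preserving diffeomorphism $x=X_0(y)$ of $\bT^2$ with $X_0(0)=x_0$ that maps the lines $\{y_1=\mathrm{const}\}$ near $0$ to these slip lines. On the closure of a small disc $\cO$ centered at $0$, we then have
\begin{equation}\label{eq:w0}
\eps(v_0)\circ X_0=\bar w\odot\nabla_xy_1,\qquad \bar w\cdot\nabla_xy_1>0 .
\end{equation}
We extend $\bar w$ to a smooth vector field on $\bT^2$ without zeros, and put $\bar b=\bar w/|\bar w|$. The ratio $a/h$ is constant along trajectories, so $P$ is a function of $(y,h)$. On $\cO$ we define
\begin{equation}\label{eq:c}
\fc^2=p\,(\tr n)\,(|n|-\tr n),\qquad p=\frac{\partial_hP(y,h)}{2\rice}>0,\qquad n=b\odot\nabla_xy_1 .
\end{equation}
Let $\bar\fc(y)>0$ be the value of $\fc$ for the initial data and $b=\bar b$. Finally, let $\cC\subset\cO$ be any closed disc centered at $0$.

\begin{thm}\label{thm:lkf}
Suppose that Assumption~\ref{asu} holds, and let $m\ge2$ and $s\in(0,1)$. There is a smooth function $d\ge0$ on $\bT^2$ with zero set $\cC$ such that the following is true for all sufficiently small $\delta$. There are numbers $\delta<\ell<T\le\delta^{1-s}$ and a solution $u\in\rC^m([0,T)\times\bT^2)$ of \eqref{eq:model}, with trajectories $t\mapsto X(t,y)$, having these properties.
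\begin{enumerate}[(a)]
\item For all $t<T$, we have $\|u(0)-u_0\|_{\rC^m}+\|u(t)-u_0\|_{\rC^0}+\|X(t)-X_0\|_{\rC^1}\le\delta^{1-s}$.
\item Put $H=1$ for $y\notin\cO$, and for $y\in\cO$ put
\[
H=(1-\mre^{-z})^{-1/2},\qquad z=\frac{\bar\fc(y)\,(T-t+d(y))+\mri y_1}{\ell}.
\]
Then, with $o(1)\to0$ as $\delta\to0$ uniformly in $(t,y)$,
\[
\bigl|\eps(v)(t,X(t,y))-(\Re H)\,\eps(v_0)(X_0(y))\bigr|\le o(1)\,|H|.
\]
\end{enumerate}
\end{thm}

Note that $\Re H\ge|H|/\sqrt2$. Hence the divergence and the shear rate blow up at time $T$ like $(T-t)^{-1/2}$, and they do so exactly on the material arcs $\{y\in\cC:y_1\in2\pi\ell\mathbb Z\}$.

\begin{cor}\label{cor}
Let $\fext$ be smooth.
\begin{enumerate}[(a)]
\item Consider the smooth data for which there is $K$ such that, for all $\delta<1/K$, the solution exists on $[0,1/K]$ and satisfies $|\nabla v|\le K$ there. These data form a meager subset of $\rC^\infty(\bT^2)$.
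\item If $\fext$ does not depend on $x$, then singularities as in Theorem~\ref{thm:lkf}, suitably rescaled, occur for every $\delta>0$.
\end{enumerate}
\end{cor}

\section{Transformation to Lagrangian coordinates}\label{sec:lag}

\subsection{Parameters and function classes}

We fix $c=\min\{s/4,1/100\}$. Then we choose, in this order, $\kappa\ll c$, then $\nu\ll\kappa/m$, then $\eta\le\nu/20$ with $1/\eta\in\bN$, and an integer $k\gg1/(\kappa\nu)$. Finally, $\delta$ is small, and
\[
1/\ell=\lfloor\delta^{-1/(1+2c)}\rfloor,\qquad T=\ell^{1-c},\qquad\text{so that}\quad T/\delta\approx\ell^{-3c},\quad T\ll\sqrt\delta .
\]
We work with a {\em scale} $\lambda\in(0,\ell]$ and a {\em cost} $\mu\in[\lambda^{-\nu/2},\lambda^{-2\nu}]$. Constants in $\lesssim$ do not depend on $\delta,\lambda,\mu$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\lambda$ and $\mu$. A constant $C$ in an exponent is absolute.

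Our functions depend on $(t,y,\theta)\in[t_0,T]\times\bT^2\times\bT$, where $t_0\in[-T,0)$. At the end we put $\theta=y_1/\ell$. Accordingly, from now on
\[
\nabla=(\nabla_1,\nabla_2)=(\partial_{y_1}+\ell^{-1}\partial_\theta,\ \partial_{y_2}).
\]
An equation in $\partial_t$ and $\nabla$ is a family of equations on $\bT^2$, one on each {\em leaf} $\theta=y_1/\ell+\theta_0$.

Write $\chi\prec\chi'$ if $\chi'=1$ near $\supp\chi$. We choose smooth functions of $y$ with values in $[0,1]$ such that
\[
1_\cC\prec\chi_0\prec\cin\prec1-\psi\prec1_\cO,\qquad \cin^2+\cout^2=1.
\]
Let $d=d_0^{1/\eta}$, where $d_0\ge0$ is smooth with zero set $\cC$. The weights are
\begin{gather*}
\tau=T-t+\lambda,\qquad r^2=d^2+\chi_0^2\Bigl(\tau^2+\ell^2-\ell^2\mre^{-(\tau+d)^2/\ell^2}\cos^2\tfrac\theta2\Bigr),\\
\rho=(1+\ell/r)^{1/2},\qquad \vs=(\rho r)^{1/2}.
\end{gather*}
Thus $r\approx\tau+d+\ell|\theta|$ for $|\theta|\le\pi$, and $r$ is non-decreasing in $\tau$. Applied to $r$, each $\partial_t$ or $\nabla_1$ costs a factor $r^{-1}$, and each $\partial_{y_i}$ costs $r^{-\eta}$. Near $\supp\cout$ we have $r=d\approx1$. The weight $\vs$ increases with $r$, and
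\begin{equation}\label{eq:elem}
\tau\lesssim r\lesssim1,\quad \rho\lesssim r^{-1/2},\quad \vs\lesssim r^{1/4},\quad \sqrt\delta/\rho\lesssim\vs r^c,\quad T/\rho\lesssim\vs r^{1/4},\quad \tau^{-6\eta}\mu^{-1}=o(1).
\end{equation}

For $\gamma=(\gamma_0,\dots,\gamma_3)$ we set
\[
Z^\gamma=\mu^{-|\gamma|}\,\tau^{\gamma_0}r^{\gamma_3}\,\partial_t^{\gamma_0}\partial_{y_1}^{\gamma_1}\partial_{y_2}^{\gamma_2}\nabla_1^{\gamma_3},\qquad|\gamma|=3\gamma_0+\gamma_1+\gamma_2+\gamma_3,
\]
and we call $\gamma$ {\em spatial} if $\gamma_0=0$. For a weight $W$, we write $u\in S(W)$ if $|Z^\gamma u|\lesssim W$. We write $u\in S'(W)$ if moreover $|Z^\gamma u|\lesssim\tau^{-\eta}\mu^{-1}W$ for $\gamma\neq0$. In both classes the weights multiply under products, and $S(1)$ and $S'(1)$ are stable under smooth functions. If $u\in S'(W)$, then $r\nabla_1u$ and $\nabla_2u$ lie in $S(\tau^{-\eta}W)$.

These bounds are only required up to a finite order $|\gamma|$, which is about $k$ unless stated otherwise. Each lemma below lowers this order by an absolute number. The lost derivatives are restored in Section~\ref{ssec:iter}.

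\subsection{Admissible states}

A {\em state} is a smooth pair $(X,\Lambda)$, where $X(t,y,\theta)$ is the position and $\Lambda(y,\theta)$ describes a change of the initial thickness. We put $F=\nabla X$, $J=\det F$, $\nabla_x=F^{-\top}\nabla$ and $\cE\varphi=\sym\nabla_x\varphi$. Furthermore, $\eps=\cE X_t$ and
\[
M=\rice\,\mre^\Lambda h_0(X_0)\det\nabla X_0,\qquad h=\frac M{\rice J},\qquad a=h\,\frac{a_0}{h_0}(X_0).
\]
The balance laws then hold identically. The momentum equation becomes
\[
\cN(X,\Lambda):=MX_{tt}-\nabla_1\cT_1-\nabla_2\cT_2-M\fext(t,X,X_t,h)=0,\qquad\cT_i=J\sigma_\delta\nabla_xy_i .
\]
Let $\oX(t,y)$ be the Taylor polynomial of degree two in $t$ of the formal solution with $\Lambda=0$, $X(0)=X_0$ and $X_t(0)=v_0\circ X_0$. As $\eps(v_0)$ has no zeros, $\oX$ is bounded in $\rC^\infty$ uniformly in $\delta$, and $\cN(\oX,0)\in S(T)$.

For a general state, we write $\Xi=X-\oX$ and
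\[
w=\bar w+\nabla_1\Xi_t,\qquad\beta=\frac w{|w|},\qquad R=\eps-w\odot\nabla_xy_1,\qquad q=\frac{(R,\sqrt\delta)}{|w|}.
\]
The vector $\beta$ is the direction of slip.

\begin{defn}\label{def:adm}
A state is {\em admissible} if, for some unit vector field $b=b(y)\in S'(1)$, the following holds.
\begin{enumerate}
\item[(A1)] $\Xi,\ \Xi_t,\ \nabla\Xi,\ \nabla_2\Xi_t,\ \Lambda\in S'(T)$.
\item[(A2)] $\Xi_{tt},\ \nabla\Xi_t,\ \nabla^2\Xi,\ \nabla\Lambda\in S'(\rho)$ and $|\nabla\Xi_{tt}|\lesssim\rho/r$. Moreover, $|\eps|\approx|w|\approx\rho$ and $\tau\partial_t|w|\le\frac35|w|$.
\item[(A3)] $\beta-b\in S'(\vs r^c)$, $\ |\beta_t|\lesssim\rho^{1/2}\tau^{c-1/2}$, and $|\beta-\bar b|+|b-\bar b|\lesssim\ell^{1/5}$.
\end{enumerate}
\end{defn}

Over $\cO$, \eqref{eq:w0} and (A1) give $R\in S'(T)$. By \eqref{eq:elem},
\begin{equation}\label{eq:q}
q\in S'(\vs r^c)\quad\text{and}\quad|q|\lesssim\sqrt\delta\qquad\text{over }\cO.
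\end{equation}

Let $\Pi$ be the orthogonal projection of $\bR^{2\times2}_{\mathrm{sym}}\times\bR$ onto the complement of the unit vector $\widetilde N=(\eps,\sqrt\delta)/\trid$. The linearized viscous term is $\cD^*\cD$, where
\[
\cD\varphi=\Bigl(\frac P{2\rice h\,\trid}\Bigr)^{1/2}\Pi(\cE\varphi,0).
\]
Here and below, adjoints and the pairing $(\cdot,\cdot)$ refer to the measure $M\rd y\rd\theta$.

We write $\varphi=\varphi_1b+\varphi_2b^\perp$ and $\cD_0\varphi=\rho^{-1/2}\nabla_1\varphi_2$. The letter $\sa$ stands for any matrix in $S'(1)$. The letter $\cM$ stands for any operator $\sa\,r\nabla_1+\sa\nabla_2+S(\tau^{-\eta})$ acting on components.

\begin{lem}\label{lem:struct}
An admissible state has the following properties.
\begin{enumerate}[(a)]
\item $\cD=\sa\cD_0+r^{c-1/2}\cM$ and $\cD_0=\sa\cD+r^{c-1/2}\cM$.
\item $F,M,p,N,\sigma_\delta$ lie in $S'(1)$, and their gradients lie in $S(\tau^{-\eta}r^{-3/4})$.
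\item Over $\cO$, $\tr N$ stays in a compact subset of $(0,1)$, and
\[
\partial_t\cD=-\tfrac12(\partial_t\log\trid)\,\cD+O(\tau^{c-1/2})\nabla,\qquad\tau\,\partial_t\log\trid\le\tfrac23 .
\]
\item $\sqrt\delta\,|\cE\varphi|\lesssim\rho^{3/2}|\cD\varphi|$. Up to errors $O(\rho^{1/2}|\cD\varphi|)$,
\[
\tr\cE\varphi=(\tr N)\langle N,\cE\varphi\rangle,\quad \langle N-\iota,\cE\varphi\rangle=(1-\tr N)\langle N,\cE\varphi\rangle,\quad|\cE\varphi|=|\langle N,\cE\varphi\rangle|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Where $r\approx1$, (a) and (b) follow from (A1) and (A2). By a partition of unity, it suffices to argue over $\cO$.

There $\widetilde N$ is a smooth function of $(F,\beta,q)$. It equals $(n,0)/|n|$ for $\beta=b$ and $q=0$, where $n=b\odot\nabla_xy_1$. Hence $\Pi(n,0)\in S'(\vs r^c)$. On the other hand, $\Pi(b^\perp\odot\nabla_xy_1,0)$ is bounded away from zero. Now
\[
\cE\varphi=n\,\nabla_1\varphi_1+(b^\perp\odot\nabla_xy_1)\nabla_1\varphi_2+\cM\varphi,
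\]
and $\rho^{-1/2}\vs r^c=r^{c-1/2}\,r$. This proves (a). Part (b) follows from (A2), (A3), \eqref{eq:q} and $\vs/r\lesssim r^{-3/4}$.

For (c), note that $\tr N=\tr n/|n|+o(1)$ and $0<\tr n<|n|$. Moreover, $|R_t|\lesssim\rho\tau^{-\eta}$ and $|w_t|\lesssim\rho/r$. Hence $|F_t|+|\beta_t|+|q_t|\lesssim\rho^{1/2}\tau^{c-1/2}=o(1)/\tau$. Since $\Pi$ and $\trid/|w|$ are smooth functions of $(F,\beta,q)$, (c) follows.

Part (d) follows from $(\cE\varphi,0)=\langle N,\cE\varphi\rangle\widetilde N+\Pi(\cE\varphi,0)$ and $1-|N|^2=\delta/\trid^2$.
\end{proof}

\section{Linear theory}\label{sec:lin}

Put $\fs=\lambda\rho\,(\lambda/r)^{1/2}$. The class $\cR(\Theta)$ of {\em residuals} consists of the expressions
\[
f+\nabla_1(g\,b^\perp),\qquad f\in S(\Theta\fs/\tau),\quad g\in S\bigl(\Theta\fs(\rho\tau)^{-1/2}\bigr).
\]
Changing $b$ by an element of $S(\vs)$ only multiplies $\Theta$ by $\mu$, since the difference can be moved into $f$. The class $\cV(\Theta)$ of {\em increments} consists of the pairs $(\xi,\Lambda')$ with $\partial_t\Lambda'=0$ and
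\[
\xi\in S(\Theta\lambda),\qquad\xi_t,\ \nabla\xi,\ \Lambda'\in S(\Theta\lambda\rho),\qquad b^\perp\cdot\nabla_1\xi_t\in S(\Theta\lambda\rho^{3/2}\tau^{-1/2}).
\]
The main result of this section is the following. We write $\cN'$ for the derivative of $\cN$ at $(X,\Lambda)$.

\begin{prop}\label{prop:lin}
Let $(X,\Lambda)$ be admissible on $[t_0,T]$ with $\cN=\cN(X,\Lambda)\in\cR(\Theta)$. Let $t_1\in(t_0,0)$ satisfy $(T/(t_1-t_0))^k\le\mu$. Then there is $(\xi,\Lambda')\in\cV(\mu^C\Theta)$ on $[t_1,T]$ with $\cN+\cN'(\xi,\Lambda')\in\cR(\mu^C\Theta^2)$.
\end{prop}

\subsection{The boundary value problem in time}

We use the Eulerian variations of the velocity and of the strength. They are $V$ and $-h(\partial_hP)U$, where
\[
V=\xi_t-(\xi\cdot\nabla_x)X_t,\qquad U=\tr\cE\xi-\Lambda'+\frac{\xi\cdot\nabla_xP}{h\,\partial_hP}.
\]
We linearize the momentum equation and the identity $(\partial_t+v\cdot\nabla_x)P+h(\partial_hP)\dv v=0$ in Eulerian variables. Here $h$ is a smooth function of $(y,P)$, and the variation of $y$ is $-F^{-1}\xi$. The result is
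\begin{equation}\label{eq:alinhac}
\cN'(\xi,\Lambda')=M\,\mathcal L+M(\xi\cdot\nabla_x)(\cN/M)+\Lambda'\cN,
\end{equation}
where $\mathcal L$ is the left-hand side of the first equation in
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&V_t+\cD^*\cD V-\cE^*\bigl(pU(N-\iota)\bigr)+A_1(V,U,\xi)=f+\cD^*G,\\
&U_t-\tr\cE V+A_2(V,U,\xi)=0,\qquad \xi=F\textstyle\int_{t_0}^tF^{-1}V,\\
&V(t_0)=0,\qquad U(T)=-\psi\,U(t_0).
\end{aligned}\right.
\end{equation}
The matrices $A_1,A_2$ lie in $S(\tau^{-\eta}r^{-3/4})$ by Lemma~\ref{lem:struct}(b). The last line, and the condition $\xi(t_0)=0$, are our choice of boundary conditions. A solution of \eqref{eq:lin} defines an increment with $\Lambda'=-U(t_0)$.

In this section, $Z^\gamma$ acts on the components of vector fields in the frame $(b,b^\perp)$. Fix an order $k'$, and let $|u|_{k'}=\sum|Z^\gamma u|$, the sum being over the spatial $\gamma$ with $|\gamma|\le k'$. We put $V_\gamma=Z^\gamma V$, $U_\gamma=Z^\gamma U$ and
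\[
Y=|V|_{k'}+|U|_{k'}+|\xi|_{k'},\qquad D=\sum|\cD V_\gamma|,\qquad K=r^{c-1/2}Y+|G|_{k'}.
\]

\begin{lem}\label{lem:comm}
Let $\gamma$ be spatial with $|\gamma|\le k'$.
\begin{enumerate}[(a)]
\item The difference $(Z^\gamma\cD^*(\cD V-G),\varphi)-(\cD V_\gamma,\cD\varphi)$ is bounded by a constant times
\[
\int\tau^{-2\eta}\Bigl[(\mu^{-1}D+K)|\cD\varphi|+(D+K)\bigl(r^{c-1/2}|\varphi|+\gamma_3r^{-1}\rho^{-1/2}|\varphi_2|\bigr)\Bigr]\rd y\rd\theta.
\]
If $\gamma_3\ge1$, then $r^{-1}\rho^{-1/2}|(V_\gamma)_2|\lesssim\mu^{-1}D+K$. Both statements also hold for non-spatial $\gamma$, provided all $\gamma$ are admitted in the sums.
\item A solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:commuted}
\begin{aligned}
\partial_tV_\gamma+Z^\gamma\cD^*(\cD V-G)-\cE^*\bigl(pU_\gamma(N-\iota)\bigr)&=Z^\gamma f+\nabla_1u_1'+u_1'',\\
\partial_tU_\gamma-\tr\cE V_\gamma&=\nabla_1u_2'+u_2'',
\end{aligned}
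\end{equation}
where $|u_i'|+\tau|u_i''|\le o(1)Y$ and $|\cM u_i'|+r|u_i''|\lesssim\tau^{-\eta}Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivatives in $Z^\gamma$ commute with $\nabla$. Therefore
\begin{equation}\label{eq:weight}
Z^\gamma\nabla_i=\nabla_iZ^\gamma-\gamma_3(\nabla_ir)\,r^{-1}Z^\gamma,\qquad r^{-1}Z^\gamma=\mu^{-1}Z^{\gamma-(0,0,0,1)}\nabla_1\ \text{ if }\gamma_3\ge1 .
\end{equation}
Recall that $|\nabla_1r|\lesssim1$ and $|\nabla_2r|\lesssim\tau^{-\eta}r$.

(a) For $|\gamma'|<k'$, Lemma~\ref{lem:struct}(a) gives $|\cD_0V_{\gamma'}|\lesssim D+\mu r^{c-1/2}Y$. Iterating \eqref{eq:weight}, we get the same bound for $\rho^{-1/2}Z^{\gamma'}\nabla_1V_2$. This proves the second statement.

A derivative falling on a coefficient in $S'$ produces a factor $\tau^{-\eta}\mu^{-1}$, whereas $\cM$ costs at most $\mu$. Hence Lemma~\ref{lem:struct}(a) and Leibniz' rule yield
\[
|Z^\gamma\cD V-\cD V_\gamma|\lesssim\tau^{-\eta}(\mu^{-1}D+r^{c-1/2}Y).
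\]
Next, $\cD^*B=-b^\perp\nabla_1(\rho^{-1/2}\sa B)+r^{c-1/2}\cM B$. Conversely, $b^\perp\nabla_1(\rho^{-1/2}g)=\cD^*(\sa g)+r^{c-1/2}\cM g$. We apply $Z^\gamma$ to the first formula and use the second one for the terms of lower order in $B$. This gives
\[
Z^\gamma\cD^*B=\cD^*(Z^\gamma B+B')+r^{c-1/2}B''+\gamma_3r^{-1}\rho^{-1/2}B'''b^\perp
\]
with $\mu|B'|+|B''|+|B'''|\lesssim\tau^{-\eta}|B|_{k'}$. Now take $B=\cD V-G$.

(b) The terms of order zero are $O(\tau^{-\eta}r^{-3/4}Y)$, and the commutators with terms containing $\nabla_2$ are $O(\tau^{-\eta}Y)$. It remains to consider the commutators with $\partial_t$ and with terms containing $\nabla_1$. By \eqref{eq:weight}, its analogue for $\partial_t$, and Lemma~\ref{lem:struct}(b), they are sums of terms $A\nabla_1Z^{\gamma'}u$. Here $u\in\{V,U\}$, $|\gamma'|<|\gamma|$, and
\[
\mu|A|+|\nabla_2A|\lesssim\tau^{-\eta},\qquad|\nabla_1A|\lesssim\tau^{-\eta}(r^{-3/4}+\mu^{-1}r^{-1}).
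\]
We let $u_i'$ be the sum of the corresponding terms $AZ^{\gamma'}u$.
\end{proof}

\subsection{The a priori estimate}

Let $\omega=T^{-1/4}\tau^{-3/4}$, so that $\int\omega\rd t\approx1$. Let $\|\cdot\|$ be the norm of $\rL^2(\omega M\rd t\rd y\rd\theta)$. Norms with subscripts carry no weight $\omega$. We define $D_{\mathrm o}=\sum_\gamma\|\cD(\cout V_\gamma)\|_{\rL^2\rL^2}$ and
\begin{align*}
\bE&=\|Y\|+\|\tau^{1/2+2\eta}D\|+\sum_\gamma\|\cout(V_\gamma,U_\gamma)\|_{\rL^\infty\rL^2}+(T/\delta)^{1/2}D_{\mathrm o},\\
\bF&=\mu\bigl\|\tau|f|_{k'}+\tau^{1/2}|G|_{k'}\bigr\|+\mu\frac T\delta\Bigl(\bigl\|\cout|f|_{k'}\bigr\|_{\rL^1\rL^2}+\bigl\|\cout|G|_{k'}\bigr\|_{\rL^2\rL^2}\Bigr).
\end{align*}

\begin{lem}\label{lem:apriori}
Smooth solutions of \eqref{eq:lin} satisfy $\bE\lesssim\bF$. For $k'=0$, this also holds on each leaf.
\end{lem}

\begin{proof}
We show that $\bE^2\lesssim\Err$, where $\Err=o(1)\bE^2+\bE\,\bF+\bF^2$. We use Hardy's inequality in the form
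\begin{equation}\label{eq:hardy}
\Bigl\|\tau^{-1}\int_t^Tu\Bigr\|\le\frac87\,\|u\|,
\end{equation}
and also its variants for other powers of $\tau$. In each step, $\widetilde V=\chi V_\gamma$ and $\widetilde U=\chi U_\gamma$. Here $\chi=\cin$ in Steps 1 and 2, and $\chi=\cout$ in Step 3. The commutators with $\chi$ have the same form as the errors in Lemma~\ref{lem:comm}, and we include them there.

\smallskip
{\em Step 1: ellipticity in the inner region.} Here $\widetilde V(t_0)=0$ and $\widetilde U(T)=0$. Put
\[
\phi=\frac{\chi u_2'}{\tr n}\,b,\qquad\zeta=-\int_t^T(\widetilde V+\phi),\qquad\bI=\|\zeta_t\|+\|\zeta/\tau\|+\|\nabla\zeta\|+\|\tau^{-1/2}\cD\zeta\|.
\]
Since $\cD_0\phi=0$, we have $\|\phi\|+\|\tau^{1/2}\cD\phi\|\le o(1)\bE$. By the choice of $\phi$, the term $\tr\cE\phi$ cancels $\nabla_1(\chi u_2')$ in \eqref{eq:commuted}. Thus $\tau|\partial_t(\widetilde U-\tr\cE\zeta)|\le o(1)(Y+|\nabla\zeta|)$, and \eqref{eq:hardy} gives
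\begin{equation}\label{eq:Uzeta}
\|\widetilde U-\tr\cE\zeta\|\le o(1)(\bE+\bI).
\end{equation}

We test the first equation of \eqref{eq:commuted} with $-\omega\chi\zeta$. Up to errors $o(1)(\bE+\bI)\bI$, we may replace $\widetilde V$ by $\zeta_t$ and $\widetilde U$ by $\tr\cE\zeta$ in the three main terms. In the first term we do so after integrating by parts in time, which produces no boundary terms. Since $\omega_t=\frac34\omega/\tau$, it becomes
\[
\int\omega(\zeta_t,\zeta_t)+\omega_t(\zeta_t,\zeta)\rd t\ \ge\ \Bigl(1-\frac34\cdot\frac87\Bigr)\|\zeta_t\|^2=\frac17\|\zeta_t\|^2 .
\]
In the viscous term, the boundary contribution at $t_0$ is non-negative. By Lemma~\ref{lem:struct}(c),
\[
-\int\omega(\cD\zeta_t,\cD\zeta)\rd t\ \ge\ \frac12\Bigl(\frac34-\frac23\Bigr)\|\tau^{-1/2}\cD\zeta\|^2-o(1)\bI^2 .
\]
By Lemma~\ref{lem:struct}(c), (d) and $\rho\tau=o(1)$, there is $c_1>0$ such that
\[
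\int\omega\bigl(p\tr\cE\zeta,\langle N-\iota,\cE\zeta\rangle\bigr)\rd t\ \ge\ c_1\|\cE\zeta\|^2-o(1)\bI^2 .
\]
Korn's inequality on each leaf gives $\|\nabla\zeta\|\lesssim\|\cE\zeta\|$. So these three terms control $\bI^2$.

By Lemma~\ref{lem:comm} and \eqref{eq:elem}, all other terms are $\lesssim(o(1)\bE+\bF)\bI$, except for the one containing $\gamma_3$. For that term, note that $r\rho^{1/2}$ does not increase in time. Therefore $r^{-1}\rho^{-1/2}|\zeta_2|\lesssim\int_t^T(\mu^{-1}D+K)$. By Hardy's inequality, the term is bounded by
\[
\|\tau^{1/2+2\eta}(D+K)\|\;\|\tau^{1/2-4\eta}(\mu^{-1}D+K)\|\lesssim\Err .
\]
Hence $\bI^2\lesssim\Err$. With \eqref{eq:Uzeta}, this gives $\|\widetilde V\|^2+\|\widetilde U\|^2\lesssim\Err$.

\smallskip
{\em Step 2: dissipation in the inner region.} We test with $\omega'\chi\widetilde V$, where $\omega'=\omega\tau^{1+4\eta}$ decreases in time. The time derivative gives a non-negative term. The viscous term gives $\|\tau^{1/2+2\eta}\cD\widetilde V\|^2+O(\Err)$. The terms $\nabla_1u_i'+u_i''$ are $O(\tau^{-1-\eta}Y)$, so they contribute $O(T^{3\eta}\bE^2)$. With $p'=p(1-\tr N)/\tr N>0$, Lemma~\ref{lem:struct}(d) and \eqref{eq:commuted} give
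\[
-p\widetilde U\langle N-\iota,\cE\widetilde V\rangle=-\tfrac12p'\partial_t\widetilde U^2+O\bigl(\tau^{-1-\eta}Y^2+\rho^{1/2}Y|\cD\widetilde V|\bigr).
\]
We integrate by parts in time. The boundary term is non-negative because $\widetilde U(T)=0$, and $|\partial_t(\omega'p')|\lesssim\omega\tau^{4\eta}$. Thus $\|\tau^{1/2+2\eta}\cD\widetilde V\|^2\lesssim\Err$.

\smallskip
{\em Step 3: the outer region.} Here $r\approx\rho\approx1$ and $|N_t|+|p_t|\lesssim1$. The terms $\nabla_1u_i'+u_i''$ are $O(\tau^{-\eta}Y)$. Moreover, $\|\tau^{-2\eta}Y\|_{\rL^2\rL^2}\lesssim T^{1/2-2\eta}\bE$ and $T^{1/2-2\eta}=o(1)(\delta/T)$.

Define a scalar $\sx$ by $\sx_t=\langle N,\cE\widetilde V\rangle$ and $\sx(T)=-\psi\,\sx(t_0)$. Explicitly, $\sx=\int_{t_0}^t\sx_t-(1+\psi)^{-1}\int_{t_0}^T\sx_t$. By Lemma~\ref{lem:struct}(d),
\begin{equation}\label{eq:x}
\|\sx_t\|_{\rL^2\rL^2}\lesssim\delta^{-1/2}D_{\mathrm o},\qquad\|\sx\|_{\rL^\infty\rL^2}\lesssim(T/\delta)^{1/2}D_{\mathrm o}\le\bE .
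\end{equation}
The function $\mathsf e=\widetilde U-\sx\tr N$ satisfies $|\mathsf e_t|\lesssim|\cD\widetilde V|+|\sx|+\tau^{-\eta}Y$. Since $U(t_0)=-(1+\psi)^{-1}\int U_t$, differentiating the boundary condition gives
\[
|\mathsf e(T)+\psi\,\mathsf e(t_0)|\lesssim T|\sx(t_0)|+\int\tau^{-\eta}Y\rd t .
\]
Consequently,
\[
\|\mathsf e\|_{\rL^\infty\rL^2}\lesssim T^{1/2}D_{\mathrm o}+T^{1-2\eta}\bE\lesssim\delta^{1/2}\bE .
\]

We test with $\chi\widetilde V$ on $[t_0,t]$. In the errors of Lemma~\ref{lem:comm}(a), every $D$ comes with a factor $\chi$, and $\chi D\lesssim\sum|\cD(\chi V_\gamma)|+Y$. Hence these errors and the right-hand side contribute $O((\delta/T)\Err)$. With $p''=p\tr N(1-\tr N)$, the coupling term is
\[
-p\widetilde U\langle N-\iota,\cE\widetilde V\rangle=-\tfrac12\partial_t(p''\sx^2)+O\bigl(\sx^2+|\mathsf e||\sx_t|+|\widetilde U||\cD\widetilde V|\bigr).
\]
The integral of the last bracket is $\lesssim T\bE^2+T^{1/2}\bE D_{\mathrm o}\lesssim(\delta/T)\Err$. We arrive at
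\[
\tfrac12\|\widetilde V(t)\|_{\rL^2}^2+\int_{t_0}^t\|\cD\widetilde V\|_{\rL^2}^2\le\tfrac12\bigl[(p''\sx,\sx)\bigr]_{t_0}^t+O\bigl((\delta/T)\Err\bigr).
\]
For $t=T$, the square bracket equals $-((1-\psi^2)p''\sx,\sx)(t_0)+O(T\bE^2)$. Its first term is non-positive, because $p''>0$ on $\supp(1-\psi)\subset\cO$. Summing over $\gamma$, we obtain $(T/\delta)D_{\mathrm o}^2\lesssim\Err$. By \eqref{eq:x}, the same bound holds for $\|\sx\|^2_{\rL^\infty\rL^2}$, and hence for $\widetilde U$. Taking $t$ arbitrary, we get it for $\widetilde V$ as well.

\smallskip
Finally, $r$ does not increase in time, so $|\xi|_{k'}\lesssim\int_{t_0}^t|V|_{k'}$ and $\||\xi|_{k'}\|\lesssim T\bE$. Together with Steps 1--3, this gives $\bE^2\lesssim\Err$.
\end{proof}

\begin{lem}\label{lem:exist}
For smooth $f$ and $G$, problem \eqref{eq:lin} has a unique smooth solution.
\end{lem}

\begin{proof}
In this proof, constants may depend on $\delta$ and $\lambda$. Fix a leaf. The operator $\mathcal A=\cD^*\cD+1$ is strongly elliptic and invertible. Hence the Cauchy problem with $V(t_0)=0$ and $U(t_0)=U_0\in\rH^n$ has a unique solution with $U\in\rC\rH^n$ and $V\in\rL^2\rH^{n+1}$.

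Let $f=G=0$, and write $V=\mathcal QU+V'$. Here $\mathcal Q=\mathcal A^{-1}\cE^*p(N-\iota)$ has order $-1$. Then $V'_t+\mathcal AV'\in\rL^2\rH^n$ and $V'(t_0)\in\rH^{n+1}$, so $V'\in\rL^2\rH^{n+2}$. Therefore $U_t=\mathcal B(t)U$ modulo $\rL^2\rH^{n+1}$, where $\mathcal B$ is a scalar pseudodifferential operator of order zero with real principal symbol $\mathcal B_0$.

Up to an operator that gains one derivative, the map $U_0\mapsto U(T)+\psi U_0$ is thus pseudodifferential with the positive symbol $\exp(\int\mathcal B_0\rd t)+\psi$. So it is Fredholm of index zero on every $\rH^n$, and its kernel consists of smooth functions. The kernel is trivial by Lemma~\ref{lem:apriori}. Hence the map is invertible, and its inverse depends smoothly on the leaf.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
By Lemma~\ref{lem:struct}(a), we have $-\cN/M=f+\cD^*G$ with $\tau f,\ \tau^{1/2}G\in S(\mu\Theta\fs)$. Let $(V,U,\xi)$ solve \eqref{eq:lin}. Since $\int\rho^2\rd\theta\lesssim\log(1/\lambda)$, Lemma~\ref{lem:apriori} yields
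\begin{equation}\label{eq:Ebound}
\bE\lesssim\bF\lesssim\mu^C\Theta\bigl(\lambda(\lambda/T)^{1/8}+\lambda^{3/2}T/\delta\bigr)\lesssim\mu^C\Theta\lambda(\lambda/T)^{1/8}.
\end{equation}

{\em Time derivatives.} In $Z^\gamma$, replace $\tau$ by $\tau_*=\tau(t-t_0)/T$. Define $Y_*$ and $D_*$ like $Y$ and $D$, but with sums over all $|\gamma|\le k'-1$. A time derivative has order three, so the equations for $U$ and $\xi$ give $|Z^\gamma(U,\xi)|\lesssim Y+\mu^{-2}Y_*$ for $|\gamma|\le k'$. Therefore $V_t+\cD^*(\cD V-G)=f+f'$, where $\tau|Z^\gamma f'|\lesssim\mu Y+o(1)Y_*$ for $|\gamma|\le k'-1$.

We apply $Z^\gamma$ to this equation and test with $\omega\tau V_\gamma$, which vanishes at $t_0$. We have
\[
Z^\gamma V_t=\partial_tV_\gamma-\gamma_3(r_t/r)V_\gamma-\gamma_0\mu^{-3}(\partial_t\tau_*)Z^{\gamma-(1,0,0,0)}V_t .
\]
The first two terms contribute at least $\frac18\|V_\gamma\|^2$. In the third we insert the equation for $V_t$, and the factor $\mu^{-3}$ allows us to absorb the result. By Lemma~\ref{lem:comm}(a), $\|Y_*\|+\|\tau^{1/2}D_*\|$ obeys the bound \eqref{eq:Ebound} with a larger $C$. On $[t_1,T]$, we may return from $\tau_*$ to $\tau$ at the expense of a factor $\mu$.

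{\em Pointwise bounds.} We apply Sobolev's inequality on boxes with side lengths comparable to $\tau$, $\tau^\eta$, $\tau^\eta$ and $\min\{1,r/\ell\}\approx\rho^{-2}$. All weights are essentially constant on such a box. Since $\omega\tau\ge(\lambda/T)^{1/4}$, we obtain
\[
V,\ U,\ \tau^{1/2}\cD_0V\in S(\mu^C\Theta\lambda\rho)\quad\text{on }[t_1,T].
\]
On $[t_0,t_1]$, the spatial derivatives obey the same bounds in the mean over time. This suffices for the time integrals that define $\xi$ and $\Lambda'=-U(t_1)+\int_{t_0}^{t_1}U_t$. We have $\int_{t_0}^t\rho\lesssim T$ and $\int_{t_0}^t\rho/r\lesssim\rho\log(1/\lambda)$. This gives the required bounds for $\xi$, $\nabla\xi$, $\xi_t$ and $\Lambda'$.

By (A1) and (A3), $\nabla_1(b^\perp\cdot\nabla X_t)\in S(\mu\rho^{3/2}r^{-1/2})$. The bound for $b^\perp\cdot\nabla_1\xi_t$ now follows from $\xi_t=V+\nabla X_tF^{-1}\xi$.

{\em The remainder.} By \eqref{eq:alinhac}, $\cN+\cN'(\xi,\Lambda')=M(\xi\cdot\nabla_x)(\cN/M)+\Lambda'\cN$. We insert the decomposition of $\cN\in\cR(\Theta)$, and move the derivative $\nabla_1$ that acts on $gb^\perp$ to the outside. The operator $\xi\cdot\nabla_x$ costs a factor $\mu^C\Theta\lambda/r\lesssim\mu^C\Theta$. The commutator terms are bounded by $\mu^C\Theta\lambda\rho/r$ times the weight of $g$, and hence by $\mu^C\Theta^2\fs/\tau$.
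\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Estimates of the nonlinear terms}

Over $\cO$, the tractions $\cT_i$ are smooth functions of $(y,F,\Lambda,\beta,R/|w|,\delta/|w|^2)$. The function $\langle N,n\rangle$ attains its maximum $|n|$ at $\beta=b$, $q=0$. Since $b\cdot\cT_1=\frac12JP\langle N-\iota,n\rangle$, it follows that
\begin{equation}\label{eq:normal}
b\cdot\cT_1=\cT_0(y,F,\Lambda,b)+O(|\beta-b|^2+|q|^2),\qquad\cT_0=\tfrac12JP\,(|n|-\tr n),
\end{equation}
with a smooth remainder.

\begin{lem}\label{lem:quad}
Let $(X,\Lambda)$ be admissible, and let $(\xi,\Lambda')\in\cV(\Theta)$ with $\Theta\le\lambda^c$. Then
\[
\cN(X+\xi,\Lambda+\Lambda')-\cN(X,\Lambda)-\cN'(\xi,\Lambda')\in\cR(\mu^C\Theta^2).
\]
Moreover, $\beta$ changes by an element of $S(\mu^C\Theta\lambda\rho^{1/2}\tau^{-1/2})$.
\end{lem}

\begin{proof}
We omit powers of $\mu$, and denote derivatives along the segment between the two states by dots. Put $B_1=\Theta\lambda/r$ and $B_2=\Theta\lambda\rho^{1/2}\tau^{-1/2}$. Both dominate $\Theta\lambda\rho$, and $\vs B_1\lesssim B_2$.

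We have $\dot F,\dot\Lambda,\dot R\in S(\Theta\lambda\rho)$, as well as $\dot w\in S(\rho B_1)$ and $b^\perp\cdot\dot w\in S(\rho B_2)$. In particular, $|w|\approx\rho$ along the segment. Since $\beta-b\in S(\vs)$, the first derivative of $\beta$ lies in $S(B_1)\cap S(B_2)$ and the second in $S(B_1B_2)$. Over $\cO$, the same holds for $q$.

Therefore $\ddot\cT_i\in S(B_1B_2)$ over $\cO$, and $b\cdot\ddot\cT_1\in S(B_2^2)$ by \eqref{eq:normal}. Now
\[
B_1B_2\lesssim\Theta^2\fs(\rho\tau)^{-1/2}\lesssim\Theta^2\fs/\tau,\qquad B_2^2/r\lesssim\Theta^2\fs/\tau .
\]
So we take $-b^\perp\cdot\ddot\cT_1$ as $g$ and put the other stress terms into $f$. Where $r\approx1$, it is enough to note that $\ddot\cT_i\in S(\Theta^2\lambda^2)$. The second derivatives of $MX_{tt}$ and $M\fext$ lie in $S(\Theta^2\lambda^2\rho^2/\tau)\subset S(\Theta^2\fs/\tau)$. Taylor's formula completes the proof.
\end{proof}

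\subsection{The singular profile}

For $\Re z\ge0$ and $l\in(0,1]$, let $\varpi=1-\mre^{-z}$ and
\[
H(z;l)=\bigl(\varpi+\epsilon_0\,l\,\mre^{-z}(1+\varpi/l)^{-10}\bigr)^{-1/2},
\]
where $\epsilon_0>0$ is a small absolute constant.

\begin{lem}\label{lem:H}
We have $\Re H\approx|H|\approx(|\varpi|+l)^{-1/2}$ and $(\Re z)|\partial_zH|\le0.55\Re H$. For $i\ge0$,
\begin{equation}\label{eq:Hder}
|\partial_z^i(H-1)|\lesssim\frac{\mre^{-\Re z}}{(|\varpi|+l)^{1/2+i}},\qquad|\partial_z^i\partial_lH|\lesssim\frac{\mre^{-\Re z}\,l^{10}}{(|\varpi|+l)^{23/2+i}} .
\end{equation}
\end{lem}

\begin{proof}
Note that $\Re\varpi\ge0$. If $|\varpi|\le\sqrt{\epsilon_0}\,l$, the second summand in $H^{-2}$ is $\epsilon_0l(1+O(\sqrt{\epsilon_0}))$. Otherwise its modulus is at most $\sqrt{\epsilon_0}\,|\varpi|$. Thus $|H|^{-2}\approx|\varpi|+l$, and $|\arg H|<\alpha\pi/2$ with $\alpha=0.55$. The Schwarz--Pick lemma for $H^{1/\alpha}$ gives
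\[
(\Re z)|\partial_zH|\le\alpha|H|\cos(\alpha^{-1}\arg H)\le\alpha\Re H.
\]
The bounds \eqref{eq:Hder} follow by differentiation.
\end{proof}

Let $K_0$ be a large constant depending on $\max\bar\fc$. We set
\[
\lambda_0=\ell/K_0,\qquad\lambda_j=\lambda_{j-1}^{1+\kappa},\qquad\mu_j=\lambda_j^{-\nu},\qquad t_j=-T/(j+1).
\]
An index $j$ on a weight or a class refers to the scale $\lambda_j$, the cost $\mu_j$ and the interval $[t_j,T]$. Passing from $\lambda_{j-1}$ to $\lambda_j$ changes all weights by at most a factor $\lambda_j^{-C\kappa}$.

Put $H_j=H(\,\cdot\,;\lambda_j/\lambda_0)$ and $H_{-1}=1$. Let $\Psi_j$ be the solution of $\Psi_j''=H_j-H_{j-1}$ that decays as $\Re z\to\infty$. It is $2\pi\mri$-periodic. Given functions $\fc_j(y)$ and $\bb_j(t,y)$, we define the $j$-th {\em layer} $\Phi_j$ by
\[
z_j=\frac{\fc_j(T-t+d)}\ell+\mri\theta,\qquad\Gamma_j=-\chi_0\frac{|\bar w|\,\ell^2}{\fc_j}\Im\Psi_j(z_j),\qquad\Phi_j=\bb_j\Gamma_j-\int_{t_j}^t(\partial_t\bb_j)\Gamma_j .
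\]
Then $\partial_t\Phi_j=\bb_j\partial_t\Gamma_j$, and
\begin{equation}\label{eq:laplace}
\partial_t^2\Gamma_j+\fc_j^2\ell^{-2}\partial_\theta^2\Gamma_j=0,\qquad\ell^{-1}\partial_\theta\partial_t\Gamma_j=\chi_0|\bar w|\Re(H_j-H_{j-1})(z_j).
\end{equation}

\subsection{The iteration}\label{ssec:iter}

We construct states
\[
X^j=\oX+\sum_{i\le j}(\xi_i+\Phi_i),\qquad\Lambda^j=\sum_{i\le j}\Lambda_i',\qquad\text{with }\xi_0=0,\ \Lambda_0'=0.
\]
Let $\beta^j$ be the direction of slip of $X^j$. We put $\beta^{-1}=\bar b$ and $b^j(y)=\beta^j(T,y,0)$. The following bounds will hold with constant $1$ for all $i\le j$. The first two are required up to order $2k$, and the last two up to order $k$.
\begin{enumerate}
\item[(I1)] $\xi_i,\ \partial_t\xi_i,\ \nabla\xi_i,\ \Lambda_i'\in S_i(\lambda_i^{1+5c/3}\rho_i)$.
\item[(I2)] The functions $\bb_i-\bar b$ and $\fc_i-\bar\fc$ are bounded by $\ell^{1/5}$. Their derivatives $Z^\gamma_i$ with $\gamma\ne0$ are bounded by $\ell^{1/5}\mu_i^{-1}$. Moreover, $\partial_t\bb_i\in S_i(\tau_i^{-3/4})$.
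\item[(I3)] $\beta^i-\beta^{i-1}\in S_i(\lambda_i^{1+3c/2}\rho_i^{1/2}\tau_i^{-1/2})$.
\item[(I4)] $\cN(X^i,\Lambda^i)\in\cR_i(\lambda_i^{7c/4})$, with $b=b^i$.
\end{enumerate}

We first record the size of a layer, omitting the index $i$. Let $E$ denote any weight of the form $\lambda^{-C\kappa}(\lambda/r)^{11}$. We have $|\varpi|+\lambda/\lambda_0\approx\min\{1,r/\ell\}$, and $\mre^{-\Re z}$ absorbs all powers of $r/\ell$. So \eqref{eq:Hder} and (I2) give
\begin{equation}\label{eq:layer}
\partial_t^n\Gamma\in S(E\rho r^{2-n})\quad(0\le n\le3),\qquad\Phi-\bb\Gamma\in S(E\rho r^{9/4}).
\end{equation}

\begin{lem}\label{lem:adm}
Conditions {\rm(I1)} and {\rm(I2)} imply {\rm(A1)} and {\rm(A2)} for $(X^j,\Lambda^j)$ at scale $\lambda_j$. They also imply
\begin{equation}\label{eq:wasym}
w=\bar w\Re H_j(z_*)+o(1)\rho_j\ \text{ over }\cO,\qquad\nabla\Xi_t=o(1)\ \text{ where }\chi_0\ne1,
\end{equation}
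where $z_*=\bar\fc\,(T-t+d)/\ell+\mri\theta$. Condition {\rm(I3)} implies {\rm(A3)} with $b=b^j$. The constants do not depend on $j$.
\end{lem}

\begin{proof}
Let $i\le j$. Then $\tau_j\le\tau_i$, $r_j\le r_i$ and $\rho_i\le\rho_j$. Hence
\begin{equation}\label{eq:transfer}
u\in S_i(W)\quad\Longrightarrow\quad|Z_j^\gamma u|\lesssim W\mu_i/\mu_j\ \text{ for }\gamma\neq0 .
\end{equation}
The $i$-th terms in (A1) lie in $S_i(\lambda_i^{-C\kappa}(\ell\lambda_i)^{1/2})$. So (A1) follows by summation.

Consider the second derivatives in (A2). By (I1) and \eqref{eq:layer}, the $i$-th term is a main part plus a remainder in $S_i(\lambda_i^c\rho_i)$. The main part is $\bb_i$ times a second derivative of $\Gamma_i$ in $(t,\ell\theta)$. For $\nabla\Xi_t$, the remainder has an additional factor $\lambda_i/r_i$. Thus the remainders sum to $o(1)\rho_j$ in $S_j'$, and their contribution to $\nabla\Xi_{tt}$ is $o(1)\rho_j/r_j$.

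The main parts are summed by means of \eqref{eq:Hder}. For $n\ge0$, with $\varpi$ evaluated at $z_*$,
\[
\sum_{i\le j}\bigl|\partial_z^n(H_i-H_{i-1})(z_i)\bigr|\lesssim\mre^{-\frac12\Re z_*}\Bigl(1+\int_{\lambda_j/\lambda_0}^1\frac{l^{10}\rd l}{(|\varpi|+l)^{23/2+n}}\Bigr)\lesssim\rho_j\Bigl(\frac\ell{r_j}\Bigr)^n .
\]
Since $|Z_j^\gamma z_i|\lesssim\tau_j^{-\eta}\mu_j^{-1}r_j/\ell$ for $\gamma\ne0$, this gives the upper bounds in (A2).

By the same estimate and (I2), replacing all $(\bb_i,\fc_i)$ by $(\bar b,\bar\fc)$ changes $w$ and $\tau_j\partial_tw$ by $o(1)\rho_j$. After this replacement, the sum telescopes by \eqref{eq:laplace}. This proves \eqref{eq:wasym}, and hence $|\eps|\approx|w|\approx\rho_j$. Lemma~\ref{lem:H} then gives
\[
\tau_j\partial_t|w|\le\bigl(0.55+O(K_0^{-1})+o(1)\bigr)|w|\le\tfrac35|w|.
\]

We turn to (A3). The bounds for $\beta_t$ and $\beta-\bar b$, and the fact that $b\in S'(1)$, follow by summing (I3). It remains to sum the differences $\beta^{(i)}-\beta^{(i)}(T,y,0)$, where $\beta^{(i)}=\beta^i-\beta^{i-1}$. We regard $\vs$ as a function of $r$. Then $\beta^{(i)}\in S_i(\lambda_i^{3c/2}\vs(\lambda_i))$. If $r_j<\lambda_i$, we gain a further factor $\mu_i^3r_j/\lambda_i$. This follows from the mean value theorem when $\gamma_0=\gamma_3=0$, and from the weights in $Z_j^\gamma$ otherwise. Finally,
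\[
\min\{1,r_j/\lambda_i\}\,\lambda_i^c\,\vs(\lambda_i)\lesssim r_j^c\,\vs(r_j),
\]
and $\sum_i\lambda_i^{c/2}\mu_i^4\lesssim1$.
\end{proof}

To restore derivatives we use the following mollification.

\begin{lem}\label{lem:moll}
Let $u\in S(\lambda^{-10})$ with cost $\mu$ up to an order $k'\ge k/2$, and let $\mu'\ge\mu\lambda^{-\kappa\nu/5}$. There is a smooth function $u^\natural$ of the same variables such that, with cost $\mu'$,
\[
|Z^\gamma(u^\natural-u)|\le\lambda^{100}\ \text{ for }|\gamma|\le k',\qquad|Z^\gamma u^\natural|\le\lambda^{100}\ \text{ for }k/2\le|\gamma|\le3k .
\]
\end{lem}

\begin{proof}
Take a partition of unity that is dyadic in $\tau$ and $r$. If $u$ does not depend on $t$ or on $\theta$, freeze the weights at the initial time or at $\theta=0$, respectively. On each piece, convolve $u$ at the scales $\tau\mu'^{-3}$ in $t$, $\mu'^{-1}$ in $y$ and $r/(\ell\mu')$ in $\theta$, and then multiply by the cut-off. We use a compactly supported kernel whose moments of orders $1,\dots,k$ vanish. It is one-sided in $t$ and points into the interval.

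The weights are essentially constant on the support of the kernel. Every order of differentiation that falls on $u$ or on a cut-off gains a factor $\mu/\mu'$. By Taylor's formula, both quantities are therefore $\lesssim\lambda^{-10}(\mu/\mu')^{k/20}$. This suffices, since $k\gg1/(\kappa\nu)$.
\end{proof}

\begin{prop}\label{prop:iter}
For small $\delta$, there are states satisfying {\rm(I1)--(I4)} for all $j\ge0$.
\end{prop}

\begin{proof}
Suppose that the bounds hold up to the index $j-1$. We write $\lambda=\lambda_j$ and $b=b^{j-1}$. We use Lemma~\ref{lem:moll} three times, at the three intermediate costs of the geometric progression from $\mu_{j-1}$ to $\mu_j$. Its errors are negligible, since the weights in (I1)--(I4) exceed $\lambda^{10}$. Powers of the cost are included in the factors $\lambda^{-C\kappa}$. Steps 1--3 prove (I3) and (I4) up to order $k/2$.

\smallskip
{\em Step 1: the Newton correction.} By Lemma~\ref{lem:adm}, we can apply Proposition~\ref{prop:lin} to $(X^{j-1},\Lambda^{j-1})$ with the times $t_{j-1}<t_j$. Let $(\xi_j,\Lambda_j')$ be the mollified increment. It satisfies (I1). Put $X'=X^{j-1}+\xi_j$, and let $w',\beta',F'$ belong to $(X',\Lambda^j)$. By Lemma~\ref{lem:quad},
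\begin{equation}\label{eq:newton}
\cN(X',\Lambda^j)\in\cR(\lambda^{3c}),\qquad\beta'-\beta^{j-1}\in S(\lambda^{1+5c/3}\rho^{1/2}\tau^{-1/2}).
\end{equation}
In particular, $\beta'-b\in S(\lambda^{-C\kappa}\vs r^c)$. For $j=0$, we take $X'=\oX$ and $b=\bar b$. Then \eqref{eq:newton} holds because $\cN(\oX,0)\in S(T)$.

\smallskip
{\em Step 2: $\beta'$ hardly depends on $\theta$.} Write the residual in \eqref{eq:newton} as $f+\nabla_1(gb^\perp)$. Then $g\in S(\lambda^{3c}\vs)$, and the definition of $\cN$ shows that $\nabla_1(\cT_1+gb^\perp)\in S(\lambda^{-C\kappa}\rho)$. The functions $\nabla_1F'$ and $\nabla_1\Lambda^j$ lie in the same class.

We integrate in $\theta$, using $|\ell\int_0^\theta\rho|\lesssim\rho r\lesssim\vs r^{1/4}$. It follows that $\cT_1$, $F'$ and $\Lambda^j$ differ from their values at $\theta=0$ by elements of $S(\lambda^{-C\kappa}\vs r^{3c})$. Over $\cO$, the quantities $R/|w|$ and $\delta/|w|^2$ belong to this class by \eqref{eq:elem}.

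For $q=0$, the traction $\cT_1$ is an invertible affine function of the gradient of the Euclidean norm $\beta\mapsto|\beta\odot\nabla_xy_1|$. So $\beta\mapsto\cT_1$ is an immersion of the unit circle, and it has a smooth local left inverse. Hence, over $\cO$,
\begin{equation}\label{eq:flat}
\beta'-\beta'|_{\theta=0}\in S(\lambda^{-C\kappa}\vs r^{3c}).
\end{equation}

\smallskip
{\em Step 3: the new layer.} Let $\bb_j$ be the mollification of $\beta'|_{\theta=0}$. Let $\fc_j$ be the mollification of the function $\fc(y,F',\Lambda^j,b)$ from \eqref{eq:c}, evaluated at $t=T$ and $\theta=0$. It is only needed near $\supp\chi_0$. The functions $\beta'-\bar b$, $b-\bar b$, $F'-\nabla\oX$ and $\Lambda^j$ are sums of terms in $S_i(\lambda_i^{1/4})$. So (I2) follows from \eqref{eq:transfer}, and its last bound follows from (I3) and \eqref{eq:newton}. In particular, $X^j=X'+\Phi_j$ satisfies (A1), (A2) and \eqref{eq:wasym}.

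We write $[\,\cdot\,]$ for the change caused by adding $\Phi_j$, and drop the index on $\Gamma_j$. By \eqref{eq:layer},
\[
[w]=\bb_j\,\ell^{-1}\partial_\theta\Gamma_t+S(E\rho r),\qquad[F]=(\ell^{-1}\partial_\theta\Gamma)\,b\otimes(1,0)+S(E\rho r^{5/4}),\qquad[R]\in S(E\rho r).
\]
By \eqref{eq:flat}, the component of $[w]$ orthogonal to $w'$ lies in $S(E\rho\vs r^{3c})$. Together with \eqref{eq:elem}, this gives
\begin{equation}\label{eq:changes}
[\beta],\ [\cT_1],\ [\cT_2]\in S(E\vs r^{3c}),\qquad[q]\in S(E\vs r^c).
\end{equation}
With \eqref{eq:newton}, we obtain (I3).

For $b\cdot\cT_1$ we use \eqref{eq:normal}. By \eqref{eq:changes}, its remainder changes by an element of $S(E\rho r^{1+2c})$. Adding $\vartheta\,b\otimes(1,0)$ to $F$ leaves $Jn$ unchanged and multiplies $J$ by $1+\vartheta\tr n$. So the derivative of $\cT_0$ in this direction is $-M\fc^2$. Integration in $\theta$ and $t$ as in Step 2 shows that $\fc(y,F',\Lambda^j,b)-\fc_j\in S(\lambda^{-C\kappa}\rho r)$. Therefore
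\[
[b\cdot\cT_1]=-M\fc_j^2\,\ell^{-1}\partial_\theta\Gamma+S(E\rho r^{1+2c}).
\]
Moreover, $\nabla M\in S(\rho)$ and $\partial_t^2\Phi_j=b\,\Gamma_{tt}+S(E\rho r\tau^{-3/4})$. Altogether,
\[
[\cN]=Mb\,\bigl(\Gamma_{tt}+\fc_j^2\ell^{-2}\partial_\theta^2\Gamma\bigr)-\nabla_1\bigl([b^\perp\cdot\cT_1]\,b^\perp\bigr)+S\bigl(E\rho\,(r^{2c}+r\tau^{-3/4})\bigr).
\]
The first term vanishes by \eqref{eq:laplace}. Since
\[
\fs/\tau\gtrsim\rho(\lambda/r)^{3/2},\qquad\fs(\rho\tau)^{-1/2}\gtrsim\vs(\lambda/r)^{3/2},
\]
we conclude that $[\cN]\in\cR(\lambda^{2c-C\kappa})$. We may pass from $b$ to $b^j$, because $b^j-b\in S(\vs)$ by (I3). With \eqref{eq:newton}, this proves (I4).

\smallskip
{\em Step 4: higher derivatives.} Conditions (I1) and (I2) hold up to order $2k$ by Lemma~\ref{lem:moll}. In the decomposition of $\cN(X^j,\Lambda^j)$, we replace $g$ by $g^\natural$ and adjust $f$ accordingly. By the first part of Lemma~\ref{lem:adm}, the functions $f$, $g^\natural$ and $\beta^j-\beta^{j-1}$ lie in $S(\lambda^{-10})$ up to order $k$, at the last intermediate cost. At the cost $\mu_j$, their derivatives of order at least $k/2$ are therefore bounded by $\lambda^{100}$.

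Each of (I1)--(I4) was obtained with a positive power of $\lambda$ or $\ell$ to spare, and with constants independent of $j$. For small $\delta$, the constants can thus be replaced by $1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lkf} and \ref{thm:life}}

\begin{proof}[Proof of Theorem~\ref{thm:lkf}]
On compact subintervals of $[0,T)$, the weights $\tau_i$ and $r_i$ are bounded from below. By (I1), \eqref{eq:layer} and $\nu\ll1/m$, the states $(X^j,\Lambda^j)$ converge there in $\rC^{m+2}$. By (I4), the limit satisfies $\cN=0$. We put $\theta=y_1/\ell$. By (A1), $X(t)$ is a diffeomorphism, and we obtain a $\rC^m$-solution of \eqref{eq:model}.

Part (b) follows from \eqref{eq:wasym} as $j\to\infty$, since $R=O(T)$ over $\cO$ and $\lim\rho_j\approx|H|$. The last two terms in (a) are $O(T)$ by (A1).

It remains to estimate the initial data. At $t=0$ we have $r\gtrsim T$ and $\rho\approx1$. If $u$ is one of $\xi_i$, $\partial_t\xi_i$, $\Lambda_i'$, $\Phi_i$, $\partial_t\Phi_i$, then
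\[
|\partial_y^\alpha\partial_\theta^nu|\lesssim\lambda_i^{1-C\kappa}\mu_i^{|\alpha|+n}(\ell/T)^n,\qquad\ell/T=\ell^c.
\]
By periodicity, $\sup_\theta|\partial_\theta^nu|\lesssim\sup_\theta|\partial_\theta^{n'}u|$ for $1\le n\le n'$. We choose $n'=\lceil(m+2)/c\rceil$. Then the $\rC^{m+2}$-norm of $u(0,y,y_1/\ell)$ is $\lesssim\lambda_i^{1-C\kappa}\mu_i^{m+2+n'}$. If $\nu$ was chosen small enough, these bounds sum to $O(T)$. Hence $\|u(0)-u_0\|_{\rC^m}\lesssim T\lesssim\delta^{1-3c}$, and (a) follows from $3c<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
The upper bound follows from Theorem~\ref{thm:lkf} and uniqueness.

For the lower bound we return to Eulerian variables. Let $L$ be a large absolute integer and $m_0=2L+12$. Let $\bar u$ be the Taylor polynomial of degree $L$ in $t$ of the formal solution with data $\tilde u_0$. The strain rate of $\tilde u_0$ is bounded from below. So $\bar u$ is bounded in $\rC^{10}$ uniformly in $\delta$, and it solves \eqref{eq:model} on $[0,\delta]$ up to an error $O(\delta^L)$ in $\rH^4$. Put
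\[
\mathsf E=\sum_{|\alpha|\le4}\delta^{4|\alpha|}\|\partial^\alpha(u-\bar u)\|_{\rL^2}^2,\qquad\mathsf D=\sum_{|\alpha|\le4}\delta^{4|\alpha|}\|\nabla\partial^\alpha(v-\bar v)\|_{\rL^2}^2 .
\]
We expand \eqref{eq:model} around $\bar u$ and perform the energy estimate. The derivative of $\eps\mapsto N$ at $\eps(\bar v)$ is $\gtrsim\delta$. By Korn's inequality, the viscous term yields a dissipation $\gtrsim\delta\mathsf D$. Its commutators with $\partial^\alpha$ contribute $O(\delta^2\mathsf D)$. The other linear terms contribute $O(\mathsf E+\sqrt{\mathsf E\mathsf D})$. By the usual product and commutator estimates in $\rH^4(\bT^2)$, the nonlinear terms contribute $O(\delta^{-C}\mathsf E^{1/2}(\mathsf E+\mathsf D))$.

Thus, for some $c_2>0$ and as long as $\mathsf E\le\delta^L$,
\[
\mathsf E'+c_2\delta\,\mathsf D\lesssim\delta^{-1}\mathsf E+\delta^{2L},\qquad\mathsf E(0)=0.
\]
Gronwall's inequality gives $\mathsf E\lesssim\delta^{2L+1}$ on $[0,\delta]$, which improves the assumed bound. The same estimate holds for the Fourier--Galerkin approximations of the equation for $u-\bar u$. It yields a solution in $\rL^\infty(0,\delta;\rH^4)$ with $\partial_tu\in\rL^\infty(0,\delta;\rH^2)$. This solution is classical.
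\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Fix $K\in\bN$. Every non-empty open set of smooth data contains the smooth elements of a $\rC^m$-ball, $m\ge m_0$, whose center satisfies Assumption~\ref{asu}. By Theorem~\ref{thm:lkf}, for some $\delta<1/K$ this ball contains data whose solution is $\rC^m$ up to a time $T'<1/K$ and has $\|\nabla v(T')\|_{\rL^\infty}>K$. We repeat the last energy estimate for this fixed $\delta$, with this solution in place of $\bar u$. It shows that all nearby smooth data also violate the bound $K$. Hence the data obeying the bound $K$ are nowhere dense.

(b) Let $n\in\bN$, and let $u$ solve \eqref{eq:model} with the parameter $\delta/n^2$ and the force $n^{-1}\fext(t/n,v,h)$. Then $u(nt,nx)$ solves \eqref{eq:model} with $\delta$ and $\fext$. The threshold in Theorem~\ref{thm:lkf} depends on the force only through bounds for its derivatives. So the theorem applies for large $n$.
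\end{proof}

\section{Concluding remarks}\label{sec:rem}

The solutions of Theorem~\ref{thm:lkf} stay well inside the physical range of $h$ and $a$, and their velocity gradient belongs to $\rL^1(0,T;\rL^\infty)$ by (A2). So these quantities cannot give a continuation criterion. The breakdown is of the third type in the blow-up criterion of \cite[Section~3]{Bra}.

Theorem~\ref{thm:life} concerns the shortest lifespan in a small ball of data. We do not claim that all, or most, data in this ball lead to blow-up, nor that the profile is stable. The perturbed data have arbitrarily high but finite regularity.

We have worked on the torus and without thermodynamic sources. On a bounded domain, a no-slip boundary is itself a slip line, and Step~3 of Lemma~\ref{lem:apriori} would need additional estimates there. It also remains open how the solutions continue beyond $T$, and whether the singular arcs then open into leads with a jump of the velocity.

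\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).

\bibitem{Bra} F.~Brandt, Well-posedness of Hibler's parabolic-hyperbolic sea ice model, arXiv:2405.20198.

\bibitem{BDHH} F.~Brandt, K.~Disser, R.~Haller-Dintelmann, M.~Hieber, Rigorous analysis and dynamics of Hibler's sea ice model, J. Nonlinear Sci. 32 (2022).

\bibitem{CO} R.~E.~Caflisch, O.~F.~Orellana, Singular solutions and ill-posedness for the evolution of vortex sheets, SIAM J. Math. Anal. 20 (1989).

\bibitem{CKK} S.~Chatta, B.~Khouider, M.~Kesri, Linear well posedness of regularized equations of sea-ice dynamics, J. Math. Phys. 64 (2023).

\bibitem{DGH} R.~Denk, F.~Gmeineder, M.~Hieber, On the singular limit in Hibler's sea ice model, arXiv:2511.09327.

\bibitem{DD} S.~Dingel, K.~Disser, Global existence and uniqueness for Hibler's visco-plastic sea-ice model, arXiv:2508.16537.

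\bibitem{DR} J.~Duchon, R.~Robert, Global vortex sheet solutions of Euler equations in the plane, J. Differential Equations 73 (1988).

\bibitem{Gra} J.~M.~N.~T.~Gray, Loss of hyperbolicity and ill-posedness of the viscous-plastic sea ice rheology in uniaxial divergent flow, J. Phys. Oceanogr. 29 (1999).

\bibitem{GK} J.~M.~N.~T.~Gray, P.~D.~Killworth, Stability of the viscous-plastic sea ice rheology, J. Phys. Oceanogr. 25 (1995).

\bibitem{Hib} W.~D.~Hibler, A dynamic thermodynamic sea ice model, J. Phys. Oceanogr. 9 (1979).

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, J.~Rauch, Coherent and focusing multidimensional nonlinear geometric optics, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{KL} I.~Kukavica, Q.~Lin, Local well-posedness of Hibler's original sea-ice model, arXiv:2612.31709.

\bibitem{LL} J.-M.~Lasry, P.-L.~Lions, Mean field games, Jpn. J. Math. 2 (2007).

\bibitem{LT} M.-G.~Lee, A.~Tzavaras, Existence of localizing solutions in plasticity via geometric singular perturbation theory, arXiv:1608.00198.

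\bibitem{LTT} X.~Liu, M.~Thomas, E.~S.~Titi, Well-posedness of Hibler's dynamical sea-ice model, J. Nonlinear Sci. 32 (2022).

\bibitem{Mos} J.~Moser, A rapidly convergent iteration method and non-linear partial differential equations I, Ann. Scuola Norm. Sup. Pisa 20 (1966).

\bibitem{RTL} D.~Ringeisen, L.~B.~Tremblay, M.~Losch, Non-normal flow rules affect fracture angles in sea ice viscous-plastic rheologies, The Cryosphere 15 (2021).

\bibitem{Sch} H.~Schneider, Weak solutions for the unregularised Hibler momentum equation with degenerate coefficients, arXiv:2609.12925.

\end{thebibliography}

\end{document}
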